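\documentclass[12pt]{amsart}
\usepackage{times,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Om}{\Omega}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Su}{\mathcal S_u}
\newcommand{\Int}{\operatorname{Int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Complete frequencies by duality]{Complete frequencies by duality:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bracci, Gallardo-Guti\'errez and Yakubovich stated that the weak-star completeness of the bounded exponentials on a Koenigs domain is equivalent to each of three conditions, of topological, geometric and dynamical type. We give short proofs that these conditions are equivalent and imply completeness. The converse is true for parabolic semigroups of zero hyperbolic step, but we show that it is false in the other two cases, and we find the exact criterion. The approximation is obtained by averaging a Cauchy transform along the flow and integrating by parts.
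\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sarason \cite{Sa} determined the bounded simply connected domains on which polynomials are weak-star dense in $H^\infty$. Carath\'eodory domains have this property, but they are not the only ones. This note concerns the analogous question for exponentials on the domains that linearize holomorphic flows.

Let $(\varphi_t)_{t\ge0}$ be a non-elliptic semigroup in the unit disc $\D$, with Denjoy-Wolff point $\tau$. Its Koenigs function $h$ is univalent and satisfies $h\circ\varphi_t=h+t$. The Koenigs domain has the form
\[
\Om=h(\D)=\{x+iy: y\in I,\ x>\psi(y)\},
\]
where $I$ is an open interval and $\psi:I\to[-\infty,\infty)$ is upper semicontinuous. We set $\psi=+\infty$ off $I$. The semigroup is hyperbolic if $I$ is bounded, parabolic of positive (hyperbolic) step if $I$ is a half-line, and parabolic of zero step if $I=\R$. In the second case a translation and a reflection let us assume that $I=(0,\infty)$.

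Let $\E_p(\Om)$ be the span of the functions $e^{\lambda z}$ belonging to $H^p(\Om)$. For $p<\infty$ these $\lambda$, the {\sl frequencies}, are the eigenvalues of the generator of the associated composition semigroup; see \cite{Be,GG,KTZ}. If $\Om$ lies in no half-plane, then $\E_\infty(\Om)$ plainly consists of constants. {\sl From now on $\Om$ is contained in a half-plane.} Put
\[
\psi_*(y)=\liminf_{y'\to y}\psi(y'),\qquad
\tilde\psi(y)=\limsup_{y'\to y}\psi_*(y'),\qquad
Z=\{\psi_*=-\infty\},
\]
and let $I_\infty$ be the unbounded component of $\{\psi=-\infty\}$, or the empty set if there is none. Let $\F$ be the set of boundary fixed points other than $\tau$, and $\Su$ the set of unbounded discontinuities of $h$. Write $\sigma\rightsquigarrow\xi$ if a maximal contact arc starts at $\sigma$ and ends at $\xi$. The dynamical terms are defined in Section~\ref{S:prel}.

The main result of Bracci, Gallardo-Guti\'errez and Yakubovich \cite[Theorems 1.1--1.3]{BGY} asserts that the following conditions are equivalent, and imply that $\E_p(\Om)$ is dense in $H^p(\Om)$ for $1\le p<\infty$.

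\begin{enumerate}
\item $\E_\infty(\Om)$ is weak-star dense in $H^\infty(\Om)$.
\item $\Int(\oO)=\Om$. In addition, $\C\setminus\oO$ has at most two components in the hyperbolic case, and is connected in the case of positive step.
\item $\psi=\tilde\psi$ on $I$. In addition, $Z$ is empty or a compact interval (possibly a point) in the hyperbolic case, and $Z\subset\overline{I_\infty}$ in the case of positive step.
\item The semigroup has the following three properties.
\begin{itemize}
\item[(a)] No point of $\partial\D\setminus\{\tau\}$ is the final point of two maximal contact arcs.
\item[(b)] There is no Cantor comb of discontinuities.
\item[(c)] In the hyperbolic case one of the following holds, where $\xi,\xi_1,\xi_2$ differ from $\tau$ and $\xi_1\ne\xi_2$:
\begin{itemize}
\item[(c.1)] $\F$ has at most one point and $\Su=\emptyset$;
\item[(c.2)] $\F=\{\sigma\}$, $\Su=\{\xi\}$ and $\sigma\rightsquigarrow\xi$;
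\item[(c.3)] $\F=\{\sigma\}$ with $\sigma$ regular, $\Su=\{\xi_1,\xi_2\}$, $\sigma\rightsquigarrow\xi_1$ and $\sigma\rightsquigarrow\xi_2$;
\item[(c.4)] $\F=\emptyset$ and $\Su=\{\xi\}$;
\item[(c.5)] $\F=\emptyset$, $\Su=\{\xi_1,\xi_2\}$ and $\xi_1\rightsquigarrow\xi_2$;
\item[(c.6)] $\F=\emptyset$, $\Su=\{\tau\}$ and $\tau$ is simple.
\end{itemize}
In the case of positive step, $\F=\emptyset$, and either $\Su=\emptyset$ or $\Su=\{\xi\}$ with $\xi\ne\tau$ and $\tau\rightsquigarrow\xi$. For zero step nothing is required.
\end{itemize}
\end{enumerate}

This assertion cannot be proved in full, because the implication (1)$\Rightarrow$(2) is false. We prove all the rest of it.

\begin{theorem}\label{T:main}
Conditions {\rm(2)}, {\rm(3)} and {\rm(4)} are equivalent and imply {\rm(1)}. Condition {\rm(1)} implies that $\E_p(\Om)$ is dense in $H^p(\Om)$ for $1\le p<\infty$.

All four conditions are equivalent if the semigroup has zero step, and also if $\Su=\emptyset$. On the other hand, there are hyperbolic semigroups, and parabolic semigroups of positive step, that satisfy {\rm(1)} but not {\rm(2)}.
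\end{theorem}

The exact criterion depends on the side from which $\psi$ approaches $-\infty$. Let
\begin{align*}
A&=\{y\in\R:\ \liminf_{y'\downarrow y}\psi(y')=-\infty\ \text{ or }\ \lim_{y'\uparrow y}\psi(y')=-\infty\},\\
B&=\{y\in\R:\ \liminf_{y'\uparrow y}\psi(y')=-\infty\ \text{ or }\ \lim_{y'\downarrow y}\psi(y')=-\infty\},
\end{align*}
so that $Z=A\cup B$. Put $\alpha=\inf A$. Put $\beta=\sup B$ in the hyperbolic case and $\beta=+\infty$ in the parabolic cases. As usual, $\inf\emptyset=+\infty$ and $\sup\emptyset=-\infty$.

\begin{theorem}\label{T:exact}
The space $\E_\infty(\Om)$ is weak-star dense in $H^\infty(\Om)$ if and only if
\begin{equation}\label{E:crit}
\Int(\oO)=\Om\qquad\text{and}\qquad \psi(y)=-\infty\ \text{ whenever }\ \alpha<y<\beta.
\end{equation}
\end{theorem}

In \cite{BGY} density is deduced from a theorem on bounded rational approximation and from the weak-star density of polynomials on Carath\'eodory domains. We use neither. Instead we take $g\in L^1(\Om)$ annihilating the exponentials. Its Cauchy transform may be discontinuous, but it becomes continuous once $g$ is averaged along the flow. It then vanishes on $\partial\Om$, and an integration by parts shows that $g$ annihilates $H^\infty(\Om)$. Condition (4) is reached in \cite[Sections 6--8]{BGY} through a long analysis of prime ends. We replace this by two facts: on the boundary $\Im h$ is monotone, and where it is constant $\Re h$ is strictly concave.

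Several ingredients are borrowed. Duality through Cauchy transforms is classical; see \cite{Ca,Bers}. The obstruction to density in Proposition~\ref{P:nec} is Sarason's \cite{Sa}. The representation of $h$ as a logarithmic potential appears in Gumenyuk \cite[Section 3.2]{Gu}, following the theory of starlike functions \cite[Section 3.6]{Po}. From \cite{BGY} we keep the Laplace formula for the Cauchy kernel, the elementary observations in Lemma~\ref{L:geom}, and the choice of the rectangle in Proposition~\ref{P:ab}. No result of that paper is assumed.

Section~\ref{S:prel} contains definitions and standard facts. Section~\ref{S:dense} contains the proof of Theorem~\ref{T:exact} and the counterexamples. Conditions (a) and (b) are treated in Section~\ref{S:ab} and condition (c) in Section~\ref{S:c}. Theorem~\ref{T:main} is deduced in Section~\ref{S:proof}.

\section{Preliminaries}\label{S:prel}

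\subsection{Semigroups and their boundary behaviour}
Our general reference is \cite{BCD}. The infinitesimal generator of the semigroup is $1/h'$. For $\sigma\in\partial\D$, let $h^*(\sigma)$ be the angular limit of $h$ and $C(\sigma)$ its cluster set in the Riemann sphere, that is, the impression of the corresponding prime end. The point $\sigma$ is a boundary fixed point exactly when $h^*(\sigma)=\infty$; in particular $h^*(\tau)=\infty$. A point of $\F$ is {\sl regular} exactly when $\Im h$ has no limit there. See \cite{CDP} and \cite[Section 3.2]{Gu}.

A {\sl contact arc} is an open arc of $\partial\D$ through which the generator extends holomorphically as a non-vanishing tangent field. The field orients the arc. These are the arcs along which the semigroup moves boundary points \cite[Theorem 1.2]{BG}.

A point $\sigma$ is a {\sl discontinuity} if $C(\sigma)$ is not a singleton. It is {\sl unbounded} if the real part is unbounded below on $C(\sigma)\cap\C$. If $\tau\in\Su$, it is {\sl simple} unless $C(\tau)\cap\C$ is a pair of horizontal lines. A {\sl Cantor comb} is a non-empty set $K$ of discontinuities, with no isolated or interior points, for which there is an open rectangle $R\subset\oO$ with sides parallel to the axes such that $h^*(K)\subset R$ and
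\begin{equation}\label{E:comb}
R\setminus\Om=R\cap\bigcup_{\sigma\in K}C(\sigma)
=R\cap\bigcup_{\sigma\in K}\bigl(h^*(\sigma)-[0,\infty)\bigr).
\end{equation}

We shall use three classical facts.
\begin{itemize}
\item[(F1)] If a curve in $\Om$ tends to a boundary point $w$, possibly $\infty$, then its preimage tends to a point $\sigma\in\partial\D$ with $h^*(\sigma)=w$ (Koebe and Lindel\"of; \cite[Section 2.5]{Po}).
\item[(F2)] If $f$ is bounded and univalent in the right half-plane, then there are $r_n\to0$ such that the lengths of the images of the semicircles $|\zeta|=r_n$ tend to $0$ (Wolff; \cite[Proposition 2.2]{Po}).
\item[(F3)] If $U$ is subharmonic near $w$, its upper limit at $w$ along any open segment ending at $w$ is $U(w)$ \cite[Theorem 3.8.3]{Ra}.
\end{itemize}

\subsection{The weak-star topology}
The weak-star topology of $H^\infty(\Om)$ is transported by $h$ from that of $L^\infty(\partial\D)$. On bounded sets it is the topology of pointwise convergence. Its continuous functionals are the area integrals $f\mapsto\int_\Om fg$ with $g\in L^1(\Om)$; compare \cite{RS}. Indeed, such an integral is continuous by the Poisson formula and Fubini's theorem. The resulting operator from $L^1(\Om)$ to the predual is onto, because its adjoint is the isometric inclusion $H^\infty(\Om)\subset L^\infty(\Om)$.

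\subsection{The defining function}
Write $X=\C\setminus\oO$ and $L_y=\R+iy$. The definitions of $\psi_*$ and $\tilde\psi$ give
\begin{equation}\label{E:X}
X=\{x+iy:x<\psi_*(y)\},\qquad
\Int(\oO)=\C\setminus\overline X=\{x+iy:x>\tilde\psi(y)\}.
\end{equation}
Thus $Z$ is the closed set of those $y$ for which $L_y\subset\oO$. In the case of zero step, $\psi$ has an affine minorant and $Z=\emptyset$.

\begin{lemma}\label{L:geom}
The components of $X$ are the sets $X\cap\{y\in J\}$, where $J$ is a component of $\R\setminus Z$. Conditions {\rm(2)} and {\rm(3)} are equivalent and imply \eqref{E:crit}.
\end{lemma}

\begin{proof}
The set $X$ is invariant under translations to the left, and $\psi_*$ is bounded below on compact subsets of $J$. This gives the first claim. By \eqref{E:X}, $\Int(\oO)=\Om$ means that $\psi=\tilde\psi$, and then $\psi=-\infty$ on the interior of $Z$.

In the hyperbolic case $Z$ is compact, so $\R\setminus Z$ has at most two components exactly when $Z$ is empty or an interval. In the case of positive step, $\R\setminus Z$ is connected exactly when $Z$ is empty or of the form $[a,\infty)$. If $\psi=\tilde\psi$, this means that $Z=\overline{I_\infty}$. Hence (2) and (3) are equivalent. When they hold, every $y$ with $\alpha<y<\beta$ is interior to $Z$, which gives \eqref{E:crit}.
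\end{proof}

\section{Weak-star density of exponentials}\label{S:dense}

Theorem~\ref{T:exact} is the conjunction of the next two propositions.

\begin{proposition}\label{P:suff}
If \eqref{E:crit} holds, then $\E_\infty(\Om)$ is weak-star dense in $H^\infty(\Om)$.
\end{proposition}

\begin{proof}
Let $g\in L^1(\Om)$ annihilate $\E_\infty(\Om)$, and extend it by zero to $\C$. We must show that it annihilates $H^\infty(\Om)$.

{\sl Step 1: averaging.} Take $\rho\in C_c^\infty(0,\infty)$ with $\rho\ge0$ and $\int\rho=1$. The function $g_\rho(z)=\int\rho(t)g(z-t)\,dt$ is integrable, vanishes off $\Om$, and still annihilates each bounded exponential. The kernel
\[
K_\rho(z)=\frac1\pi\int\frac{\rho(t)}{z-t}\,dt
=\frac1\pi\int\rho'(t)\log(z-t)\,dt,\qquad z\notin\R,
\]
is bounded: use the first formula for large $z$ and the second on bounded sets. The same is true of $K_{\rho'}$. Hence $\Phi=K_\rho*g$ is bounded and continuous on $\C$, being the convolution of a bounded function with an integrable one. By Fubini's theorem $\Phi=(\pi z)^{-1}*g_\rho$ almost everywhere. Therefore, as distributions,
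\begin{equation}\label{E:der}
\bar\partial\Phi=g_\rho,\qquad
\partial_x\Phi=K_{\rho'}*g\in L^\infty,\qquad
\partial_y\Phi=i\partial_x\Phi-2ig_\rho\in L^\infty+L^1.
\end{equation}
In particular $\Phi$ is holomorphic on $X$.

{\sl Step 2: $\Phi$ vanishes off $\Om$.} Suppose that $\Om\subset\{\Re(\lambda z)<d\}$ and $\Re(\lambda w)>d$. Then
\[
\pi\Phi(w)=\int_\Om\frac{g_\rho(z)}{w-z}
=\lambda\int_0^\infty e^{-s\lambda w}\Bigl(\int_\Om e^{s\lambda z}g_\rho(z)\Bigr)ds=0.
\]
So $\Phi$ vanishes on every half-plane disjoint from $\Om$. As $\C\setminus\Om=\overline X$, it suffices to show that $\Phi=0$ on $X$. For zero step this follows at once, since $X$ is connected.

In the other cases let $c\ge\inf I$ be the largest number, possibly $+\infty$, such that $\Phi=0$ on $X\cap\{y<c\}$. By continuity $\Phi=0$ on $\{y<c\}\setminus\Om$. Suppose that $c<\alpha$. Then $c\notin A$, so there are $M\in\R$, $\delta>0$ and $y_n<c$ tending to $c$ such that
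\[
\psi(y_n)>M\quad\text{for all }n,\qquad \psi>M\quad\text{on }(c,c+\delta).
\]
The function $\Phi$ vanishes on the half-lines $\{x<M,\ y=y_n\}$, hence on $\{x<M,\ y=c\}$. This is a side of the half-strip $\{x<M,\ c<y<c+\delta\}$, which lies in $X$. By Schwarz reflection $\Phi=0$ on the half-strip, and so on the connected set $X\cap\{c<y<c+\delta\}$. By continuity $\Phi=0$ on $X\cap\{y<c+\delta\}$, a contradiction.

Thus $\Phi=0$ on $X\cap\{y<\alpha\}$. In the hyperbolic case the same argument, starting from above, gives $\Phi=0$ on $X\cap\{y>\beta\}$. By \eqref{E:crit}, $X$ does not meet $\{\alpha<y<\beta\}$. So $\Phi$ vanishes on a dense subset of $X$, hence on $\overline X$.

{\sl Step 3: integration by parts.} Let $f\in H^\infty(\Om)$ and $f_\rho(z)=\int\rho(t)f(z+t)\,dt$. Both $f_\rho$ and $f_\rho'(z)=-\int\rho'(t)f(z+t)\,dt$ are bounded on $\Om$. Choose $\lambda\neq0$ and $d$ with $\Om\subset\{\Re(\lambda z)<d\}$, and for $\varepsilon>0$ set
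\[
F(z)=f_\rho(z)\bigl(1+\varepsilon(d-\lambda z)\bigr)^{-3}.
\]
Then $|F|\le\|f\|_\infty$, and $F$ and $F'$ are $O((1+|z|)^{-3})$ on $\Om$. By \eqref{E:der}, the continuous function $F\Phi$ has distributional first derivatives in $L^1(\Om)$. On almost every horizontal or vertical section of $\Om$ it is therefore locally absolutely continuous, with integrable derivative \cite[Section 4.9]{EG}. It tends to zero at both ends of every component of the section: at finite ends by Step~2, and at infinite ends by the decay of $F$. Hence $\partial_x(F\Phi)$ and $\partial_y(F\Phi)$ have integral zero over $\Om$, and
\[
\int_\Om Fg_\rho=\int_\Om\bar\partial(F\Phi)=0.
\]
Letting $\varepsilon\to0$ we obtain
\[
0=\int_\Om f_\rho g_\rho=\int_\Om g(z)\Bigl(\iint\rho(s)\rho(t)f(z+s+t)\,ds\,dt\Bigr).
\]
Now shrink the support of $\rho$ to $0$. Dominated convergence gives $\int_\Om fg=0$.
\end{proof}

\begin{proposition}\label{P:nec}
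If $\E_\infty(\Om)$ is weak-star dense in $H^\infty(\Om)$, then \eqref{E:crit} holds.
\end{proposition}

\begin{proof}
Let $Q$ be either empty or a set $\{a<y<b\}$, where $a\in A$, and $b\in B$ in the hyperbolic case, $b=\infty$ otherwise. The domain $D=\Int(\overline{\Om\cup Q})$ contains $\Om$. It suffices to prove that $D=\Om$ for every such $Q$.

We claim that if $f\in H^\infty(D)$ and $|f|\le1$ on $\Om$, then $|f|\le1$ on $D$. By continuity only points of $Q$ need to be considered. If $\psi(y)\to-\infty$ as $y\uparrow a$, then $L_a\subset D\cap\oO$, and we put $a_n=a$. Otherwise choose $a_n\downarrow a$ with $\psi(a_n)<-n$. In both cases the half-line $\{x\ge-n,\ y=a_n\}$ lies in $D$, and $|f|\le1$ on it. Choose $b_n$ symmetrically, or put $b_n=\infty$ if $b=\infty$. The maximum principle for subharmonic functions bounded above, applied in $\{x>-n,\ a_n<y<b_n\}$, yields
\[
\log|f(z)|\le\frac2\pi\arg(z+n-ia_n)\,\log^+\|f\|_{H^\infty(D)}.
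\]
For fixed $z\in Q$ the right side tends to $0$. This proves the claim.

By the claim and Montel's theorem, the subspace $H^\infty(D)|_\Om$ of $H^\infty(\Om)$ has a weak-star compact unit ball. By the Krein-\v Smulian theorem it is weak-star closed. It contains $\E_\infty(\Om)$, because $D$ lies in the closed convex hull of $\Om$. So it contains $h^{-1}$, which thus extends to a holomorphic map $k:D\to\D$. The identity $h(k(z))=z$ persists on $D$, whence $D\subset\Om$.
\end{proof}

\begin{example}\label{Ex}
Let $\chi(s)=-s^{-1}|\sin(1/s)|$ for $s>0$ and $\chi(s)=0$ for $s\le0$. Define
\[
\psi(y)=\chi(|y|-1),\qquad y\in I=(-2,2).
\]
This function is upper semicontinuous. If $h$ is a Riemann map onto the corresponding domain $\Om$, then $\varphi_t=h^{-1}(h+t)$ is a hyperbolic semigroup. On $I$ we have $\psi_*=\psi$ except at $\pm1$, where $\psi_*=-\infty$. Hence $\tilde\psi=\psi$ and $Z=\{-1,1\}$. So $\C\setminus\oO$ has three components, and (2) fails. But $A=\{1\}$ and $B=\{-1\}$, so $\alpha>\beta$ and (1) holds by Proposition~\ref{P:suff}.

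For positive step take $\psi(y)=\chi(1-y)$ on $(0,\infty)$. Now $\tilde\psi=\psi$, $Z=\{1\}$ and $A=\emptyset$. Again (1) holds, while $\C\setminus\oO$ has two components.
\end{example}

\begin{remark}
The first example can also be checked using only (2)$\Rightarrow$(1). Put $Q=\{|y|<1\}$. The domain $\Om'=\Om\cup Q$ satisfies (2), so the weak-star closure of $\E_\infty(\Om)$ contains $H^\infty(\Om')|_\Om$. Now $\Om$ is cut from $\Om'$ by the crosscut $[-i,i]$. A conformal map of $\Om'$ onto $\D$ therefore carries $\Om$ onto a Jordan domain, where polynomials are weak-star dense.

The step that fails in the proofs of \cite[Theorems 5.5 and 5.8]{BGY} is the inference that every crosscut of $Q$ meets $\Om$ because $\partial Q\subset\oO$. In our example the left halves of the lines $L_{\pm1}$ are approached by $\Om$ only from outside $Q$, and the crosscut $[-1-i,-1+i]$ misses $\Om$.

Reading (1) as sequential density does not restore the equivalence. The elements of $\E_\infty(\Om')$ are almost periodic in $x$, so they have the same supremum on $\Om'$ as on the strip $\{|y|<2\}$. Limits of bounded sequences of them extend to that strip.
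\end{remark}

\section{Boundary values and the condition $\Int(\oO)=\Om$}\label{S:ab}

We transfer the semigroup to the right half-plane $\{\zeta=s+it:s>0\}$ so that $\tau=\infty$, and keep the letter $h$. The boundary point $it$ is identified with $t\in\R$. The Berkson-Porta formula \cite{BP} now says that $\Re h'\ge0$. If $\Re h'$ vanishes somewhere, then $h$ is affine, $\Om$ is a horizontal half-plane, and (2)--(4) clearly hold. In this section and the next we assume that $\Re h'>0$.

\subsection{Boundary values of the Koenigs function}

\begin{lemma}\label{L:uv}
The limits $u(t)=\lim_{s\downarrow0}\Re h(s+it)$ and $v(t)=\lim_{s\downarrow0}\Im h(s+it)$ exist for every $t\in\R$ and have the following properties.
\begin{itemize}
\item[(i)] The function $v$ is finite, non-decreasing and non-constant. The cluster set of $\Im h$ at $t$ is $Y(t)=[v(t-),v(t+)]$.
\item[(ii)] The function $u:\R\to[-\infty,\infty)$ is locally integrable, equals $-\infty$ at the jumps of $v$, and satisfies
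\[
u(t)=\limsup_{\zeta\to it}\Re h(\zeta)=\limsup_{r\downarrow t}u(r)=\limsup_{r\uparrow t}u(r).
\]
\item[(iii)] If $v$ is constant on an open interval, then $h$ extends holomorphically through it, and $u''<0$ there.
\end{itemize}
\end{lemma}

\begin{proof}
By Herglotz's theorem there are $\kappa\ge0$ and a positive measure $m$ with
\[
\Re h'(s+it)=\kappa s+\frac1\pi\int_\R\frac{s\,dm(r)}{s^2+(t-r)^2}.
\]
Here $m\ne0$, since otherwise $h$ would be quadratic and $\Om$ a slit plane. For $N>0$, Schwarz reflection and integration give
\[
h(\zeta)=\frac1\pi\int_{[-N,N]}\log(\zeta-ir)\,dm(r)+k_N(\zeta),
\]
where $k_N$ extends holomorphically through $(-iN,iN)$ and has constant imaginary part there. As $\zeta\to it$, the angle $\arg(\zeta-ir)$ tends to $\pi/2$ if $r<t$ and to $-\pi/2$ if $r>t$. For $r=t$ its cluster set is $[-\pi/2,\pi/2]$. Dominated convergence gives (i), with $dv=m$.

The real part of the formula extends $\Re h$ to a subharmonic function near $(-iN,iN)$. By monotone convergence its value at $it$ is $u(t)$. So $u$ is locally a smooth function plus the logarithmic potential of a finite positive measure, and (ii) follows from (F3). On an open interval carrying no mass, $h$ is holomorphic and
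\[
u''(t)=-\partial_s\Re h'(it)=-\kappa-\frac1\pi\int_\R\frac{dm(r)}{(t-r)^2}<0.\qedhere
\]
\end{proof}

The dynamical notions can now be read from $u$ and $v$. We have $\F=\{u=-\infty\}$, and the regular points of $\F$ are the jumps of $v$. At points of $\F$ the function $h$ has the unrestricted limit $\infty$. The contact arcs are the open intervals on which $v$ is constant and $u'\ne0$, oriented so that $u$ increases. Put
\[
\ell(t)=\liminf_{\zeta\to it}\Re h(\zeta)\le\liminf_{r\to t}u(r).
\]
The cluster set of $\Re h$ at $t$ is an interval. Hence
\begin{equation}\label{E:cluster}
C(t)\cap\C=\{x+iv(t):\ell(t)\le x\le u(t)\},\qquad t\notin\F.
\end{equation}
Consequently $\Sigma=\{t\in\R:\ell(t)=-\infty\}$ is the disjoint union of $\F$ and $\Su\setminus\{\tau\}$.

We call $T_y=\{t:y\in Y(t)\}$ the {\sl fibre} over $y$. Since $v$ is monotone, $T_y$ is a closed interval, non-empty if $\inf v<y<\sup v$. If $T_y$ has a finite right endpoint $t$, then the fibres $T_{y'}$ are non-empty for $y'>y$ close to $y$ and tend to $t$ as $y'\downarrow y$. The same holds on the left. By Lemma~\ref{L:uv}, $u$ is strictly concave inside each fibre and continuous, with values in $[-\infty,\infty)$, up to its finite endpoints.

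\begin{lemma}\label{L:psi}
For $y\in I$ we have $\psi(y)=\sup_{T_y}u$, and the supremum is attained if it is finite.
\end{lemma}

\begin{proof}
If $t\in T_y$ and $u(t)$ is finite, then $u(t)+iy\in\partial\Om$, so $u(t)\le\psi(y)$. If $\psi(y)$ is finite, (F1) applied to the ray $\Om\cap L_y$ gives a point, necessarily different from $\tau$, at which $h^*=\psi(y)+iy$.
\end{proof}

\subsection{Contact arcs and Cantor combs}

\begin{proposition}\label{P:ab}
Condition {\rm(a)} holds if and only if $u$ is strictly monotone on every fibre. Conditions {\rm(a)} and {\rm(b)} hold together if and only if $\Int(\oO)=\Om$.
\end{proposition}

\begin{proof}
Suppose that two maximal contact arcs end at $t\in\R$. Then $u$ increases towards $t$ from both sides, so $u(t)$ is finite and $v$ is continuous at $t$. Thus $t$ is a maximum point of $u$ interior to a fibre. Conversely, such a point is the final point of two maximal contact arcs, by strict concavity. This proves the first claim.

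At such a point, $h-h(it)$ has a double zero and is real and non-positive on the imaginary axis nearby. It is thus the square of a local conformal map that takes this axis into itself. So $\Om$ contains a disc centred at $h(it)$ with one radius removed, and $h(it)\in\Int(\oO)\setminus\Om$. If $K$ is a Cantor comb, then $h^*(K)\subset\Int(\oO)\setminus\Om$ by definition. Hence $\Int(\oO)=\Om$ implies (a) and (b).

Now assume that (a) holds and $\Int(\oO)\ne\Om$. We construct a comb. Choose $y_0\in I$ and $q$ with $\tilde\psi(y_0)<q<\psi(y_0)$. Choose an open interval $J\ni y_0$, relatively compact in $I$, on which $\psi_*<q$, and take $M>\sup_J\psi$. The rectangle $R=(q,M)+iJ$ lies in $\oO$. For each $c\in J$ with $\psi(c)>q$, let $t_c$ be the point of $T_c$ at which $u=\psi(c)$. Let $K$ be the set of these points; it contains $t_{y_0}$, and $h^*(K)\subset R$.

By (a), $t_c$ is an endpoint of $T_c$, say the right one. Since $\psi_*<q$ on $J$, there are $y_n\downarrow c$ with $\psi(y_n)<q$. The fibres $T_{y_n}$ tend to $t_c$, and $u<q$ on them. So $t_c$ is not interior to $K$, and $\ell(t_c)\le q$. By \eqref{E:cluster}, $t_c$ is a discontinuity and
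\[
R\cap C(t_c)=(q,\psi(c)]+ic.
\]
This gives \eqref{E:comb}. Finally, Lemma~\ref{L:uv}(ii) provides $r_n\downarrow t_c$ with $u(r_n)>q$. The numbers $c_n=v(r_n)>c$ tend to $c$ and satisfy $\psi(c_n)>q$. Hence $t_{c_n}\to t_c$ and $t_{c_n}\neq t_c$. So $K$ has no isolated points and is a Cantor comb.
\end{proof}

\section{Fixed points, unbounded discontinuities and the set $Z$}\label{S:c}

In this section the semigroup is hyperbolic or of positive step. Put
\[
Z_\tau=\{y\in Z\cap\partial I:T_y=\emptyset\}.
\]

\begin{lemma}\label{L:Z}
The following statements hold.
\begin{itemize}
\item[(i)] We have $\inf v=\inf I$. In the hyperbolic case $\sup v=\sup I$. In the case of positive step $\overline{I_\infty}=\{y\in\R:y\ge\sup v\}$.
\item[(ii)] $Z=\overline{I_\infty}\cup Z_\tau\cup\bigcup_{t\in\Sigma}Y(t)$.
\item[(iii)] The point $\tau$ is an unbounded discontinuity if and only if $Z_\tau\ne\emptyset$. It is a simple one if and only if $Z_\tau$ has exactly one point.
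\end{itemize}
\end{lemma}

\begin{proof}
(i) The values of $v$ lie in $\overline I$. By Lemma~\ref{L:psi}, $\psi=-\infty$ at the points of $I$ below $\inf v$ or above $\sup v$. If a finite endpoint $a$ of $I$ were below $\inf v$ or above $\sup v$, a vertical segment in $\Om$ would therefore end at $ia$. Then (F1) would give $t$ with $v(t)=a$, which is absurd. For the last assertion, suppose that $\psi=-\infty$ on $(a,\infty)$. If $v(t)>a$ for some $t$, then $u=-\infty$ on $(t,\infty)$, against local integrability. Hence $\sup v\le a$.

It follows from (i) and the monotonicity of $v$ that, for $y\in\overline I\setminus\overline{I_\infty}$,
\begin{itemize}
\item[$(*)$] either $y\in\partial I$ and $T_y=\emptyset$, or the fibres over all points of $I$ near $y$ are non-empty and lie in a fixed bounded set.
\end{itemize}

(ii) If $t\in\Sigma$ and $y\in Y(t)$, then $\Re h\to-\infty$ and $\Im h\to y$ along some sequence tending to $it$. So the right side is contained in $Z$. Conversely, let $y\in Z\setminus(\overline{I_\infty}\cup Z_\tau)$, and take $y_n\to y$ with $\psi(y_n)\to-\infty$. By $(*)$, after passing to a subsequence there are $t_n\in T_{y_n}$ converging to some $t\in\R$. Then $y\in Y(t)$, and $t\in\Sigma$ because $u(t_n)\le\psi(y_n)$.

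(iii) Apply (F2) to $1/(h(1/\zeta)-w)$ with $w\in X$. Since $h^*(\tau)=\infty$, we find that $h\to\infty$ uniformly on a sequence of semicircles $|\zeta|=R_n\to\infty$. Hence bounded connected subsets of $\Om$ have bounded preimages.

Suppose that $y\in I$, or that $y\in\partial I$ and $T_y\neq\emptyset$. Then $\psi$ is bounded above on $J=I\cap(y-\delta,y+\delta)$ for some $\delta>0$; in the second case this follows from $(*)$ and Lemma~\ref{L:psi}. For all large $M$ the bounded set $\Om\cap((-M,M)+iJ)$ is connected. Thus $C(\tau)$ misses $L_y$.

So $C(\tau)\cap\C$ lies on the at most two lines $L_y$ with $y\in\partial I$ and $T_y=\emptyset$. If it is unbounded to the left on such a line, then $y\in Z_\tau$. Conversely, let $y\in Z_\tau$. Then $L_y\subset\partial\Om$, and no point $t\in\R$ has a cluster value on $L_y$. Hence $L_y\subset C(\tau)$. This proves (iii).
\end{proof}

\begin{proposition}\label{P:c}
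If $\Int(\oO)=\Om$, then {\rm(c)} is equivalent to the condition on $Z$ in {\rm(3)}.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:ab}, the maximal contact arcs are the interiors of the non-degenerate fibres. They contain no point of $\Sigma$, and their final points are not in $\F$. We use Lemma~\ref{L:Z} throughout.

{\sl The hyperbolic case.} If $t\rightsquigarrow\xi$ with $t,\xi\in\R$, then $Y(\xi)$ is a single point of $Y(t)$. So in cases (c.1)--(c.5) the set $Z$ is empty or equal to one interval $Y(t)$. In case (c.6) it is a point.

Conversely, $Z=\emptyset$ gives (c.1). Suppose that $Z=\{a\}$. If $a\in Z_\tau$, then $\Sigma=\emptyset$ and (c.6) holds. Otherwise $\tau\notin\Su$, and $\Sigma$ consists of one or two endpoints of $T_a$. One point gives (c.1) or (c.4), and two points give (c.2) or (c.5).

Suppose finally that $Z=[a,b]$ with $a<b$. Then $\psi=-\infty$ on $(a,b)$, so $u=-\infty$ on the non-empty interval $\bigcup_{a<y<b}T_y$. By local integrability this interval is a single point $\sigma$. Thus $Y(\sigma)=[a,b]$, the point $\sigma$ is a regular fixed point, and $Z_\tau=\emptyset$. Any other $\xi\in\Sigma$ has $Y(\xi)\subset[a,b]$, so it is the second endpoint of $T_a$ or of $T_b$. As $u(\sigma)=-\infty$, we have $\sigma\rightsquigarrow\xi$. This gives (c.1), (c.2) or (c.3).

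{\sl The case of positive step.} Put $b=\sup v>0$. The inclusion $Z\subset\overline{I_\infty}$ means that $\tau\notin\Su$ and that $Y(t)=\{b\}$ for all $t\in\Sigma$.

If $t\in\Sigma$ and $Y(t)=\{b\}$, then $T_b=[t,\infty)$, so there is at most one such $t$. Since $b\in I$, Lemma~\ref{L:psi} shows that $u$ attains its maximum on $T_b$. By monotonicity it does so at $t$. Hence $\tau\rightsquigarrow t$ and $t\notin\F$. So the inclusion implies (c).

Conversely, suppose that $\tau\rightsquigarrow\xi\in\R$. The arc cannot be $(-\infty,\xi)$. Indeed, on it we would have $v=\inf v=0$ and $\partial_s\Im h=-u'<0$, whereas $\Im h>0$. So the arc is $(\xi,\infty)$ and $Y(\xi)=\{b\}$. Thus (c) implies the inclusion.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Conditions (2), (3) and (4) are equivalent by Lemma~\ref{L:geom} and Propositions~\ref{P:ab} and~\ref{P:c}. They imply (1) by Lemma~\ref{L:geom} and Proposition~\ref{P:suff}. The counterexamples are in Example~\ref{Ex}.

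Assume (1), and let $1\le p<\infty$. A continuous functional on $H^p(\Om)\cong H^p(\D)$ is represented by a function in $L^{p'}(\partial\D)\subset L^1(\partial\D)$, so it is weak-star continuous on $H^\infty(\Om)$. If it annihilates $\E_p(\Om)\supset\E_\infty(\Om)$, it annihilates the dense subspace $H^\infty(\Om)$ and is zero. Hence $\E_p(\Om)$ is dense in $H^p(\Om)$.

By Proposition~\ref{P:nec}, (1) also implies \eqref{E:crit}, which for zero step is (2). It remains to treat the other two cases when $\Su=\emptyset$, and we may assume that $\Re h'>0$. We claim that $Z=A=B$. If not, then on one side of some $y\in Z$ we have $\liminf\psi=-\infty<\limsup\psi$. The fibre $T_y$ is non-empty: for $y\in I$ because $\psi(y)>-\infty$, and for $y\in\partial I$ because $Z_\tau=\emptyset$. By Lemma~\ref{L:psi} there are non-empty fibres on that side of $y$, so the corresponding endpoint $t$ of $T_y$ is finite, and these fibres tend to $t$. The same lemma gives $\ell(t)=-\infty<u(t)$. Thus $t\in\Su$, a contradiction.

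So $Z=A=B$. By \eqref{E:crit}, $Z$ is empty, or equals $[\alpha,\beta]$ in the hyperbolic case, or equals $[\alpha,\infty)=\overline{I_\infty}$ in the case of positive step. This is (3). \qed

\begin{thebibliography}{99}

\bibitem{BP} E. Berkson, H. Porta, {\sl Semigroups of analytic functions and composition operators}. Michigan Math. J. 25 (1978), 101--115.

\bibitem{Bers} L. Bers, {\sl An approximation theorem}. J. Analyse Math. 14 (1965), 1--4.

\bibitem{Be} D. Betsakos, {\sl On the eigenvalues of the infinitesimal generator of a semigroup of composition operators}. J. Funct. Anal. 273 (2017), 2249--2274.

\bibitem{BCD} F. Bracci, M. D. Contreras, S. D\'iaz-Madrigal, {\sl Continuous Semigroups of Holomorphic Self-maps of the Unit Disc}. Springer, 2020.

\bibitem{BGY} F. Bracci, E. A. Gallardo-Guti\'errez, D. Yakubovich, {\sl Complete frequencies for Koenigs domains}. J. Eur. Math. Soc. (2025), DOI 10.4171/JEMS/1730. All statements and numbers quoted here refer to arXiv:2311.17470.

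\bibitem{BG} F. Bracci, P. Gumenyuk, {\sl Contact points and fractional singularities for semigroups of holomorphic self-maps in the unit disc}. J. Anal. Math. 130 (2016), 185--217; arXiv:1309.2813.

\bibitem{Ca} L. Carleson, {\sl Mergelyan's theorem on uniform polynomial approximation}. Math. Scand. 15 (1964), 167--175.

\bibitem{CDP} M. D. Contreras, S. D\'iaz-Madrigal, Ch. Pommerenke, {\sl Fixed points and boundary behaviour of the Koenigs function}. Ann. Acad. Sci. Fenn. Math. 29 (2004), 471--488.

\bibitem{EG} L. C. Evans, R. F. Gariepy, {\sl Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

\bibitem{GG} C. G\'omez-Cabello, F. J. Gonz\'alez-Do\~na, {\sl On frequencies of parabolic Koenigs domains}. arXiv:2507.08514.

\bibitem{Gu} P. Gumenyuk, {\sl Angular and unrestricted limits of one-parameter semigroups in the unit disk}. J. Math. Anal. Appl. 417 (2014), 200--224; arXiv:1211.3965.

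\bibitem{KTZ} M. Kourou, E. K. Theodosiadis, K. Zarvalis, {\sl Eigenvalues for infinitesimal generators of semigroups of composition operators}. arXiv:2508.00666.

\bibitem{Po} Ch. Pommerenke, {\sl Boundary Behaviour of Conformal Maps}. Springer, 1992.

\bibitem{Ra} T. Ransford, {\sl Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\bibitem{RS} L. A. Rubel, A. L. Shields, {\sl The space of bounded analytic functions on a region}. Ann. Inst. Fourier 16 (1966), 235--277.

\bibitem{Sa} D. Sarason, {\sl Weak-star generators of $H^\infty$}. Pacific J. Math. 17 (1966), 519--528.

\end{thebibliography}

\end{document}
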